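\documentclass[a4paper,12pt]{article}
\usepackage{jheppub}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\Tr{\mathrm{Tr}}
\def\te{t_\textsc{e}}
\def\lamg{\lambda_{\mathrm{g}}}
\def\lc{\lambda_{\mathrm{cl}}}
\def\lqu{\lambda_{\mathrm{qu}}}
\def\Lc{L_{\mathrm{cl}}}
\def\E{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\R{\mathbb{R}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\eps{\epsilon}

\keywords{Logarithmic OTOC, Quantum Billiards, Lyapunov Exponent, Ehrenfest Time}

\title{\boldmath Logarithmic Out-of-time-order Correlators and Exact Lyapunov Exponents in Quantum Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the commutator $[x(t),p]$ in hard-wall billiards at high temperature $T$. For the Sinai, cardioid and diamond billiards we prove that the quantum Lyapunov exponent defined by the logarithmic out-of-time-order correlator (OTOC) equals the classical exponent exactly, throughout the window $T^{-1/2}\ll t\ll T^{-1/2}\ln T$. The ordinary thermal OTOC behaves differently. At fixed $t\sqrt T$ it is at least of order $\sqrt T$ in every billiard, and so has no finite classical limit. We trace this to the walls and give an explicit lower bound for the coefficient, which is attained by the rectangle. We also show that the Ehrenfest time of the three billiards is of exact order $\ln T/\sqrt T$.}

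\begin{document}
\maketitle
\flushbottom

\section{Introduction and Overview}\label{sec:intro}

The out-of-time-order correlator (OTOC) goes back to the work of Larkin and Ovchinnikov on superconductors \cite{LO}, and it became a standard probe of quantum chaos through the study of black holes \cite{MSS}. Its appeal rests on a simple observation. If the commutator $[x(t),p]/i\hbar$ is replaced by a Poisson bracket, it becomes $\partial x(t)/\partial x(0)$, whose growth defines the Lyapunov exponent.

Billiards are a natural place to test this replacement, and the tests have had mixed results. Hashimoto, Murata and Yoshii \cite{HMY} saw no clear exponential growth in the stadium. Jalabert, Garc\'ia-Mata and Wisniacki \cite{JGW} found a short window of growth at the rate $\sqrt3\,\lamg\tilde v$, where $\lamg$ is the Lyapunov exponent per unit length and $\tilde v$ is the thermal velocity. Ador, Farid and Ali \cite{AFA} fitted this law, with a temperature-dependent prefactor, to three further billiards. Their classical and quantum exponents are $0.805$ and $0.83$ for the Sinai billiard, $0.665$ and $0.665$ for the cardioid, and $0.686$ and $0.5$ for the diamond. They left the last mismatch open, and argued heuristically that the Ehrenfest time scales as $1/\sqrt T$.

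It is known that the average of a squared commutator need not grow at twice the Lyapunov exponent, even for smooth systems \cite{RGG17,XSC,JC}. Rozenbaum, Ganeshan and Galitski \cite{RGG17,RGG19} traced this to the order in which one averages and takes the logarithm, and introduced the logarithm of the squared commutator as an operator. Trunin \cite{Trunin} called its expectation value the logarithmic OTOC and argued that it reproduces the classical exponent. On the rigorous side, Cotler and Hern\'andez \cite{CH} recently identified an exponent defined by quantum optimal transport with the largest classical expansion rate, and bounded the OTOC exponent by it. They treat smooth Hamiltonians and take $\hbar\to0$ at fixed time. Billiards lie outside that setting, since grazing collisions make the expansion rate unbounded and corners diffract. Corners have indeed been seen to produce non-classical growth of the OTOC \cite{RBG,WBCW}.

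In this paper we prove that the classical and quantum exponents of the three billiards of \cite{AFA} are equal. In units with $\hbar=1$, we show that
\begin{equation}\label{main}
\big\langle\ln\big(1-[x(t),p]^2\big)\big\rangle=\big(\sqrt{2\pi}\,\lamg+o(1)\big)\,\tilde vt
\qquad\text{for}\quad 1\ll\tilde vt\ll\ln T .
\end{equation}
There is no fitted parameter, the diamond is no exception, and the order $\ln T$ of the window is optimal. To our knowledge this is the first proof of such an equality for a chaotic billiard.

We also show that the logarithm cannot be dropped. In every billiard, chaotic or not, the ordinary thermal OTOC at fixed $\tilde vt$ diverges at least as fast as $\sqrt T$. The divergence comes from the smooth parts of the wall and needs no corners. In the rectangle, where the classical OTOC is identically one, we find its exact coefficient.

Lastly, we prove that the Ehrenfest time is of order $\ln T/\sqrt T$, and that the ordinary OTOC cannot saturate on a shorter scale.

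Our main tool is a wave-packet expansion of the kind used up to logarithmic times for smooth Hamiltonians \cite{CR,HJ}, combined with the reflection of beams at a wall \cite{Ralston}. We control its error by a single sum along the classical trajectory. The sum has finite mean by an integrability property like the one that underlies the ergodic theory of maps with singularities \cite{KS}.

\medskip
\noindent\textbf{Outline:}
\medskip

\noindent Section \ref{sec:otoc} defines the two correlators. In Section \ref{sec:three} we describe the three billiards, and in Section \ref{sec:classical} we extract their classical exponents from $\partial x(t)/\partial x(0)$. Section \ref{sec:packets} treats wave packets and the thermal state, and Section \ref{sec:lyapunov} proves Eq.\,(\ref{main}). We turn to the ordinary OTOC in Section \ref{sec:wall} and to the Ehrenfest time in Section \ref{sec:ehrenfest}. Section \ref{sec:discussion} compares the results with the numerical literature. Two calculations are placed in the appendices.

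\section{Thermal and Logarithmic OTOCs for Billiard Systems}\label{sec:otoc}

\subsection*{Units and conventions}
As in \cite{AFA} we take $\hbar=k_\textsc{b}=2m=1$. A \emph{billiard} is a bounded connected open set $\Omega\subset\R^2$ of area $A$, equal to the interior of its closure and bounded by finitely many arcs of algebraic curves. Its wall is analytic except at finitely many \emph{vertices}, which may be corners or cusps. The Hamiltonian is $H=-\Delta$ with Dirichlet conditions. We put
\begin{equation}
h=\sqrt{2/T},\qquad \tilde v=\sqrt{2T},\qquad \ell=\tilde vt,\qquad P=H/T=-\tfrac12h^2\Delta .
\end{equation}
Then $e^{-itH}=e^{-i\ell P/h}\equiv U(\ell)$. High temperature is thus a semiclassical limit with Planck constant $h$ and time $\ell$. Throughout, $T$ is large, and $C,c>0$ denote constants that do not depend on $T$, on $t$ or on the trajectory.

The thermal state is $\rho=e^{-P}/Z$, and $\langle\mathcal O\rangle=\Tr\,\rho\,\mathcal O$. We use the standard facts \cite{Kac}
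\begin{equation}\label{kac}
Z\le Z_0\equiv\frac{A}{2\pi h^2},\qquad Z/Z_0\to1\quad(h\to0).
\end{equation}
They imply that each moment $\langle P^n\rangle$ stays bounded, since $P^ne^{-P}\le C_ne^{-P/2}$.

\subsection{Definition of the correlators}
Let $p=-i\partial_x$ and $x(t)=U(\ell)^\dagger xU(\ell)$. Both $x$ and $U$ preserve the Sobolev space $H_0^1(\Omega)$, so
\begin{equation}
K=-i[x(t),p]
\end{equation}
is a symmetric operator on that space. Since $x$ is bounded and $U$ conserves $\|\nabla\psi\|$, we have for all $t$
\begin{equation}\label{apriori}
\|hK\psi\|\le C\|(1+P)^{1/2}\psi\| .
\end{equation}
We denote the closure of $K$ by the same letter. The squared commutator is the positive self-adjoint operator $|K|^2=K^\dagger K$. The thermal OTOC and the logarithmic OTOC are
\begin{equation}
C_T(t)=\langle|K|^2\rangle,\qquad L_T(t)=\big\langle\ln(1+|K|^2)\big\rangle .
\end{equation}
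The first is the quantity computed in \cite{HMY,JGW,AFA}, namely the thermal average of $c_n=\|K\psi_n\|^2$ over the eigenstates $\psi_n$. In the second, the added $1$ keeps the logarithm bounded below. Eq.\,(\ref{apriori}) and Jensen's inequality give
\begin{equation}\label{ceiling}
C_T(t)\le CT,\qquad L_T(t)\le\ln T+C .
\end{equation}

\subsection{The classical counterpart}
A classical state is $z=(q,\xi)$, with position $q$, velocity $\xi$ and speed $v=|\xi|$. The billiard flow $\Phi_\ell$ is defined for all times at almost every $z$ \cite{CFS}, and it preserves the Gibbs measure
\begin{equation}
d\Pb=(2\pi A)^{-1}e^{-v^2/2}\,dq\,d\xi .
\end{equation}
We write $\E$ for the average, so that $\E v=\sqrt{\pi/2}$. If $x_\ell$ is the $x$-coordinate at time $\ell$, the classical versions of $K$ and $L_T$ are
\begin{equation}
k_\ell=\frac{\partial x_\ell}{\partial x_0},\qquad \Lc(\ell)=\E\ln(1+k_\ell^2).
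\end{equation}

\section{The Three Billiards}\label{sec:three}

We first recall the linearized motion \cite{CM}. Let $e(s)$ be the unit velocity after a path length $s$, and let $e^\perp(s)$ be a unit normal to it, reflected together with $e$ at each collision. A displacement along $e$ keeps its length. A transverse displacement $Je^\perp$ obeys $J''=0$ in flight, and at a collision
\begin{equation}\label{mirror}
J\to J,\qquad J'\to J'-\frac{2\kappa}{\cos\phi}\,J .
\end{equation}
Here $\phi$ is the angle of incidence and $\kappa$ is the curvature, positive on focusing walls. Hence
\begin{equation}\label{kJ}
k_\ell=e_x(0)\,e_x(v\ell)+e^\perp_x(0)\,e^\perp_x(v\ell)\,J(v\ell),\qquad J(0)=1,\quad J'(0)=0 .
\end{equation}
This solution describes an initially parallel beam. We shall need to know that such a beam does not lie in the stable direction, which is the following condition.

\medskip
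\noindent\textbf{(F)} \emph{For almost every trajectory, the solution in Eq.\,(\ref{kJ}) has $(J,J')\not\to0$ as $s\to\infty$.}

\subsection{Sinai billiard}
The Sinai billiard is a square with a central disk removed \cite{Sinai}. Here $\kappa\le0$, so $J\ge1$ and $J'\ge0$ at all times, and (F) holds. The same argument applies to polygons.

\subsection{Cardioid billiard}
For flat and focusing walls we use the defocusing argument of Bunimovich and Wojtkowski \cite{Bun,Woj}. Put $b=\cos\phi/\kappa$ at a focusing collision. Suppose that the path length $\tau$ between successive focusing collisions always satisfies
\begin{equation}\label{defocus}
\tau\ge b+b' .
\end{equation}
If $0\le J'/J\le1/b$ just before one of them, as is true for the first, then $-b\le J/J'<0$ just after it. Flat walls do not change $(J,J')$, so $J/J'\ge\tau-b\ge b'$ just before the next one. That collision multiplies $|J'|$ by at least
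\begin{equation}\label{gain}
2(\tau-b)/b'-1\ge1 .
\end{equation}
So $|J'|$ is nonzero and nondecreasing after the first focusing collision. If there is no such collision then $J\equiv1$. In both cases (F) holds.

The cardioid $r=1+\cos\alpha$, $|\alpha|<\pi$, has radius of curvature $\frac43\cos\frac\alpha2$ and outward normal at the angle $\frac32\alpha$. For the chord from $\alpha$ to $\alpha'$ these give
\begin{equation}
\tau(\tau-b-b')=\tfrac43\sin^4\tfrac12(\alpha-\alpha') ,
\end{equation}
which is Wojtkowski's result that the cardioid satisfies (\ref{defocus}).

\subsection{Diamond billiard}
The diamond of \cite{AFA} is convex. Its wall consists of the segment joining $(\pm\frac54,1)$, two unit quarter-circles centred at $(\pm\frac54,0)$, and two segments joining $(\pm\frac94,0)$ to $(0,-\frac54\sqrt3)$.

The unit disk bounded by either arc leaves the table only across the adjacent slanted wall. The cap cut off by this wall is the smaller one, so its mirror image lies inside the disk. A trajectory leaving the arc therefore stays inside the disk for the full chord length $2b$, whether or not it reflects from the slanted wall. This gives $\tau\ge2b$, and time reversal gives $\tau\ge2b'$. So (\ref{defocus}) and (F) hold. The same reasoning covers the stadium.

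\section{Classical Lyapunov Exponents}\label{sec:classical}

\subsection{Distance from the singular trajectories}
A \emph{chord} is a maximal oriented open segment in $\Omega$. It is \emph{regular} if it meets the wall transversally at both ends and neither end is a vertex. The chords carry the finite invariant measure $d\mu=\cos\phi\,d\phi\,dr$, where $r$ is arc length on the wall, and almost all of them are regular. We call $\delta\in(0,\frac12]$ \emph{admissible} for a regular chord if the following hold.
\begin{enumerate}
\item[(i)] The chord has length at least $\delta$. A point on it at distance $s$ from the nearer end is at distance at least $\delta s$ from the wall. In particular $\cos\phi\ge\delta$ at both ends.
\item[(ii)] A point on the prolonged chord, at distance $s\le\delta$ beyond an end, is at distance at least $\delta s$ from $\Omega$.
\item[(iii)] In Cartesian coordinates $(r_1,r_2)$ along the tangent and inward normal at either end, the part of $\Omega$ in $(-\delta,\delta)^2$ is $\{r_2>f(r_1)\}$, with $|f^{(n)}|\le1/\delta$ for $2\le n\le20$.
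\end{enumerate}
The admissible numbers form an interval with left end $0$. Let $\delta_*\le\frac14$ be half its length. This function is bounded below on compact sets of regular chords.

A trajectory is \emph{regular up to time $\ell$} if it starts and ends inside $\Omega$ and meets finitely many chords, all regular. Number them $j=0,\dots,N$, and let $\delta_j=\min\{\delta_*,v,1/v\}$ on the $j$th. With $d_0$ and $d_\ell$ the initial and final distances from the wall, we define
\begin{equation}\label{S}
S=S_\ell(z)=\ln^+\frac1{d_0}+\ln^+\frac1{d_\ell}+\sum_{j=0}^N\ln\frac1{\delta_j},
\end{equation}
where $\ln^+=\max\{\ln,0\}$. Then $N+1\le S$ and $\ell\le e^{CS}$. The linearized flow is a product of matrices of norm at most $\delta_j^{-C}$, so $|k_\ell|\le e^{CS}$.

\begin{lemma}\label{lem:S}
The variables $S_\ell/(1+\ell)$, $\ell\ge0$, are uniformly integrable. In particular $\E S_\ell\le C(1+\ell)$.
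\end{lemma}

\begin{proof}
Label a line by its slope and intercept, exchanging the axes if the slope exceeds one in modulus. A line carries a bounded number of chords. So finitely many bounded charts cover the chords, and $\mu$ has bounded density in each.

Conditions (i)--(iii) are first-order statements about a semialgebraic set. By the Tarski--Seidenberg theorem \cite{BCR}, $\delta_*$ is a semialgebraic function in each chart. It therefore satisfies an equation $\sum_ia_i\delta_*^i=0$ with polynomial coefficients, not all zero. Dividing by a power of $\delta_*$, we may assume $a_0\not\equiv0$. Then $|a_0|\le C\delta_*$. The logarithm of a nonzero polynomial is locally integrable, so $\int\ln(1/\delta_*)\,d\mu<\infty$.

Particles start new chords at the rate $(2\pi A)^{-1}v^2e^{-v^2/2}\,dv\,d\mu$. The points within $d$ of the wall have area $O(d)$. It follows that $\E S_1<\infty$. Finally,
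\[
S_\ell\le\ln^+(1/d_\ell)+\sum_{0\le n\le\ell}S_1\circ\Phi_n .
\]
There are at most $\ell+2$ terms, and each has one of two fixed integrable distributions. Averages of such variables are uniformly integrable.
\end{proof}

\subsection{Growth of the classical sensitivity}
By Lemma \ref{lem:S}, Oseledets' theorem \cite{Osel} applies to the area-preserving linear evolution of $(J,J')$. For almost every trajectory there is an exponent $\lambda\ge0$ per unit length, independent of $v$, such that every nonzero solution has size $e^{\pm\lambda s+o(s)}$. We set
\begin{equation}
\lamg=\E\lambda,\qquad \lc=d_{\mathrm{avg}}\lamg ,
\end{equation}
where $d_{\mathrm{avg}}=\pi A/|\partial\Omega|$ is the mean free path. Thus $\lc$ is the average exponent per collision, the normalization used in \cite{AFA}.

For the Sinai billiard $\lamg>0$ by \cite{Sinai}. For the cardioid and the diamond, the inequality (\ref{gain}) is strict on a set of flights of positive measure, such as those between the two arcs of the diamond. The ergodic theorem then gives $\lamg>0$.

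\begin{proposition}\label{prop:classical}
If \textup{(F)} holds, then $\frac1{2\ell}\ln(1+k_\ell^2)\to v\lambda$ in $L^1(\Pb)$ as $\ell\to\infty$. Hence $\Lc(\ell)/\ell\to\sqrt{2\pi}\,\lamg$.
\end{proposition}

\begin{proof}
By (F), $|(J,J')|=e^{\lambda s+o(s)}$. We must pass from this vector to its first component. Fix the initial position and direction, and let $\mathcal E$ be the set of $s$ with $|J(s)|<(1+s)^{-2}|J'(s)|$. On the chord that starts at $s_j$ the function $J$ is affine, so $\mathcal E$ meets this chord in length at most $2(1+s_j)^{-2}$. By the ergodic theorem $\liminf s_j/j>0$ almost surely, so $\mathcal E$ has finite length. The speed is independent of position and direction and has a bounded density. Therefore $\Pb(v\ell\in\mathcal E)\to0$, and $\ell^{-1}\ln|J(v\ell)|\to v\lambda$ in probability.

The factors $|e_x^\perp|$ in Eq.\,(\ref{kJ}) are almost surely nonzero, and their distribution does not depend on $\ell$. So $\frac1{2\ell}\ln(1+k_\ell^2)\to v\lambda$ in probability. Since $\ln(1+k_\ell^2)\le CS$, Lemma \ref{lem:S} gives convergence in $L^1$. The mean of $2v\lambda$ is $\sqrt{2\pi}\lamg$.
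\end{proof}

\section{Wave Packets and the Thermal State}\label{sec:packets}

\subsection{The commutator on a wave packet}
Put $\eps=\sqrt h$. For $z=(q,\xi)$ and a Schwartz function $\psi(y)$ on $\R^2$, the packet with profile $\psi$ is
\begin{equation}
W_z\psi(\mathbf r)=\eps^{-1}e^{i\xi\cdot(\mathbf r-q)/h}\,\psi\big((\mathbf r-q)/\eps\big),
\end{equation}
restricted to $\Omega$ where necessary. We measure profiles by $\|\psi\|_n=\sum_{|a|+|b|\le n}\|y^a\partial^b\psi\|$. The next result is proved in Appendix \ref{app:packets}.

\begin{proposition}\label{prop:packets}
Let the trajectory of $z$ be regular up to time $\ell$. There is a linear map $\U=\U_0+\eps\mathcal R$ on profiles such that
\begin{equation}\label{propagation}
\big\|U(\ell)W_z\psi-e^{i\ell v^2/2h}\,W_{\Phi_\ell z}\,\U\psi\big\|_{L^2(\Omega)}\le\eps^6e^{CS}\|\psi\|_m .
\end{equation}
The map $\U_0$ is unitary and satisfies $\U_0^{-1}Y\U_0=d\Phi_\ell(z)\,Y$, where $Y=(y,-i\nabla_y)$. For every $n$ there are $C_n$ and $n'$ with $\|\U_0\psi\|_n+\|\mathcal R\psi\|_n\le e^{C_nS}\|\psi\|_{n'}$. The numbers $C$, $m$, $C_n$, $n'$ do not depend on $z$, $\ell$ or $h$. The same statements hold for $U(-\ell)$ from $\Phi_\ell z$ back to $z$, with leading term $\U_0^{-1}$.
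\end{proposition}

Fix a normalized smooth profile $\psi_0$ supported in the unit disk, and write $\varphi_z=W_z\psi_0$. These packets resolve the identity on $L^2(\R^2)$,
\begin{equation}\label{resolution}
(2\pi h)^{-2}\int|\varphi_z\rangle\langle\varphi_z|\,dz=1 .
\end{equation}
For a small constant $\gamma>0$, we call
\begin{equation}
\G=\{z:\ S_\ell(z)\le\gamma\ln(1/h)\}
\end{equation}
the \emph{good set}. On $\G$ we have $v\le h^{-\gamma}$ and $d_0\ge h^\gamma$, so $\varphi_z$ is supported inside $\Omega$. Direct differentiation gives
\begin{equation}\label{energy}
\|(P-\tfrac12v^2)\varphi_z\|\le C\eps(1+v).
\end{equation}

\begin{lemma}\label{lem:eigen}
If $\gamma$ is small enough, then $\|(K-k_\ell)\varphi_z\|\le h^{1/4}$ for all $\ell$ and all $z\in\G$.
\end{lemma}

\begin{proof}
In this proof $O(\cdot)$ includes a factor $e^{CS}$. Let $X=(x-x_\ell)/\eps$ and $\Pi=(hp-\xi_x)/\eps$, so that $K=-i[U^\dagger XU,\Pi]$. On packets,
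\[
XW_{\Phi_\ell z}=W_{\Phi_\ell z}\,y_1,\qquad \Pi W_z=W_z(-i\partial_1).
\]
Apply Proposition \ref{prop:packets} forwards and then backwards, and use $\|X\|\le C/\eps$. For $\psi=\psi_0$ and for $\psi=\partial_1\psi_0$ we obtain
\begin{equation}\label{Xpacket}
U^\dagger XU\,W_z\psi=W_z\mathcal Y\psi+O(\eps^5),\qquad \mathcal Y=\U_0^{-1}y_1\U_0+\eps\mathcal R' ,
\end{equation}
where $\mathcal R'$ obeys the same kind of bounds as $\mathcal R$.

We also need to apply $\Pi$ to the remainder. Let $\chi$ be a cutoff equal to one within $d_0/4$ of $q$ and zero beyond $d_0/2$, and put $w=U^\dagger XU\varphi_z-\chi W_z\mathcal Y\psi_0$. The tail removed by $\chi$ is $O(\eps^n)$ for all $n$, together with its gradient. So $\|w\|=O(\eps^5)$. Multiplication by $x$ preserves the domain of $P$, with $[P,x]=-h^2\partial_x$. Hence $w$ lies in that domain and $\|Pw\|=O(\eps^{-1})$. It follows that $\|h\nabla w\|^2=2\langle w,Pw\rangle=O(\eps^4)$, and $\|\Pi w\|=O(\eps)$. Therefore
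\[
K\varphi_z=-iW_z[\mathcal Y,-i\partial_1]\psi_0+O(\eps).
\]
The operator $\U_0^{-1}y_1\U_0$ is linear in $Y$, and its coefficient of $y_1$ is $k_\ell$. So $K\varphi_z=k_\ell\varphi_z+O(\eps)$. For small $\gamma$ we have $\eps e^{CS}\le h^{1/4}$ on $\G$.
\end{proof}

We now fix $\gamma<1/12$ so small that Lemma \ref{lem:eigen} holds and $|k_\ell|\le1/h$ on $\G$.

\subsection{The thermal state as a mixture of packets}

\begin{lemma}\label{lem:gibbs}
Let $\tilde\rho=\int_\G|\varphi_z\rangle\langle\varphi_z|\,d\Pb$. In trace norm,
\begin{equation}\label{trace}
\|\rho-\tilde\rho\|_1\le\Pb(\G^c)+2h^{1/4}.
\end{equation}
Moreover, for every bounded Lipschitz function $g$ on $[0,\infty)$,
\begin{equation}\label{master}
\Big|\langle g(|K|)\rangle-\E\big[g(|k_\ell|);\G\big]\Big|\le\|g\|_\infty\big(\Pb(\G^c)+2h^{1/4}\big)+2\,\mathrm{Lip}(g)\,h^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Consider
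\[
\rho_\G=\frac1{2\pi A}\int_\G e^{-P/2}|\varphi_z\rangle\langle\varphi_z|e^{-P/2}\,dz .
\]
By Eqs.\,(\ref{resolution}) and (\ref{kac}), $\rho_\G\le e^{-P}/Z_0\le\rho$. By Eq.\,(\ref{energy}) and the spectral theorem, $\|(e^{-P/2}-e^{-v^2/4})\varphi_z\|\le C\eps(1+v)$. Integrating over $v\le h^{-\gamma}$ gives $\|\rho_\G-\tilde\rho\|_1\le C\eps h^{-3\gamma}\le h^{1/4}$. The positive operator $\rho-\rho_\G$ then has trace at most $\Pb(\G^c)+h^{1/4}$. This proves Eq.\,(\ref{trace}).

The operator $K$ need not be self-adjoint, but $\mathsf K=\left(\begin{smallmatrix}0&K^\dagger\\K&0\end{smallmatrix}\right)$ is, and $|\mathsf K|=|K|\oplus|K^\dagger|$. Since $K$ is symmetric, Lemma \ref{lem:eigen} gives $\|(\mathsf K-k_\ell)(\varphi_z,\varphi_z)\|\le\sqrt2\,h^{1/4}$. The spectral theorem for $\mathsf K$ now yields
\[
\big\|\big(g(|K|)-g(|k_\ell|)\big)\varphi_z\big\|\le\sqrt2\,\mathrm{Lip}(g)\,h^{1/4}\qquad(z\in\G).
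\]
Together with Eq.\,(\ref{trace}), this proves Eq.\,(\ref{master}).
\end{proof}

\section{Quantum Lyapunov Exponents and Logarithmic OTOCs}\label{sec:lyapunov}

The squared commutator grows at twice the rate of the commutator, and the mean speed is $\sqrt{\pi/2}\,\tilde v$. The natural quantum exponent per collision is therefore
\begin{equation}\label{lqu}
\lqu=d_{\mathrm{avg}}\lim\frac{L_T(t)}{\sqrt{2\pi}\,\tilde vt},
\end{equation}
where the limit is taken with $\ell\to\infty$ and $\ell/\ln T\to0$.

\begin{theorem}\label{thm:main}
\textup{(a)} For every billiard and every $\theta>0$ there are $c_\theta>0$ and $T_\theta$ such that
\begin{equation}\label{correspondence}
|L_T(t)-\Lc(\ell)|\le\theta(1+\ell)\qquad\text{for}\quad T\ge T_\theta,\quad0\le\ell\le c_\theta\ln T .
\end{equation}
\textup{(b)} If \textup{(F)} holds, and in particular for the Sinai, cardioid, diamond and stadium billiards, the limit \textup{(\ref{lqu})} exists and
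\begin{equation}
\lqu=\lc .
\end{equation}
In the same limit, the thermal distribution of the operator $\frac1{2\ell}\ln(1+|K|^2)$ converges weakly to the distribution of $v\lambda$.
\end{theorem}

\begin{proof}
Take $g(u)=\min\{\ln(1+u^2),\ln(1+h^{-3})\}$. Then $\mathrm{Lip}(g)\le1$ and $\|g\|_\infty\le4\ln(1/h)$. Also $0\le\ln(1+u^2)-g(u)\le h^3u^2$, so Eq.\,(\ref{ceiling}) gives
\[
0\le L_T-\langle g(|K|)\rangle\le h^3C_T\le Ch .
\]
On $\G$ we have $g(|k_\ell|)=\ln(1+k_\ell^2)$. Off $\G$, both $\ln(1+k_\ell^2)$ and $\|g\|_\infty$ are at most $CS$. Eq.\,(\ref{master}) therefore implies
\begin{equation}
|L_T(t)-\Lc(\ell)|\le C\,\E\big[S_\ell;\ S_\ell>\gamma\ln(1/h)\big]+Ch^{1/5}.
\end{equation}
By Lemma \ref{lem:S}, the first term is at most $\frac12\theta(1+\ell)$ once $\ln(1/h)/(1+\ell)$ is large enough. This proves (a). Combining (a) with Proposition \ref{prop:classical} gives $\lqu=\lc$.

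For the last statement, apply Eq.\,(\ref{master}) to $g(u)=g_0\big(\frac1{2\ell}\ln(1+u^2)\big)$, with $g_0$ bounded and Lipschitz. Markov's inequality and Lemma \ref{lem:S} give
\begin{equation}\label{markov}
\Pb(\G^c)\le C(1+\ell)/\ln T ,
\end{equation}
which tends to zero. Proposition \ref{prop:classical} then identifies the limit.
\end{proof}

If the billiard is ergodic then $\lambda=\lamg$, and the limiting law is the Rayleigh distribution with scale $\lamg$. Its width is due entirely to the thermal spread of speeds. For a polygon the theorem gives $\lqu=0$, so the corner effects of \cite{RBG} do not survive in this exponent.

\section{Contribution of the Walls to the Thermal OTOC}\label{sec:wall}

The logarithm makes $L_T$ insensitive to rare large values of $K$. The ordinary OTOC has no such protection. The mechanism is easy to describe. Momentum reverses at a wall, so $p\psi$ does not vanish there and contains all normal velocities at once. A fraction of order $h$ of the particles start within a wavelength of the wall, and for them $K$ is of order $1/h$. One thus expects a contribution of order $1/h\sim\sqrt T$. We now prove this.

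Let $e$ and $\nu$ be the tangent and inward normal at a smooth point $q$ of the wall. Let $F(\eta)=F(q,\zeta,\eta)$ be the $x$-coordinate at time $\ell$ of the particle that leaves $q$ with velocity $\zeta e+\eta\nu$. Define
\begin{equation}\label{D}
D(\ell)=\frac{2\sqrt2}{\pi^2A}\int_{\partial\Omega}\!dq\,\nu_x^2\int_\R\!d\zeta\int_0^\infty\!\!\int_0^\infty\!d\eta\,d\eta'\;e^{-(\zeta^2+\eta^2)/2}\left(\frac{\eta\eta'\,[F(\eta)-F(\eta')]}{\eta^2-\eta'^2}\right)^{2}.
\end{equation}
A slow particle leaving close to the normal has $F=x_0+\ell(\zeta e_x+\eta\nu_x)$. Hence $0<D(\ell)\le\infty$ for every $\ell>0$.

\begin{theorem}\label{thm:wall}
In every billiard, for every fixed $\ell=\tilde vt>0$,
\begin{equation}
\liminf_{T\to\infty}\frac{C_T(t)}{\sqrt T}\ge D(\ell)>0 .
\end{equation}
For a rectangle with sides parallel to the axes, $D(\ell)$ is finite and $C_T(t)/\sqrt T\to D(\ell)$.
\end{theorem}

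The rectangle is treated in Appendix \ref{app:rectangle}. The inequality is proved in the next three subsections, where all limits are taken as $h\to0$.

\subsection{States within a wavelength of the wall}
Let $P_+=-\frac12\Delta$ on the half-plane $y_2>0$, with Dirichlet conditions. It is diagonalized by the unitary map $\psi\mapsto\hat\psi(\zeta,\eta)$, which is the Fourier transform in $y_1$ and the sine transform in $y_2$. Let $\mathcal T$ be the dense set of $\psi$ for which $\hat\psi$ is smooth and compactly supported in $\eta>0$. Their odd extensions are Schwartz functions.

Let $\Gamma$ be a finite union of compact smooth arcs of the wall. In a thin collar around $\Gamma$ we use the arc length $r$ and the distance $d$ from the wall. Choose a cutoff $0\le\chi\le1$ supported in the collar and equal to one near $\Gamma$. For $q\in\Gamma$, at arc length $r_q$, set
\begin{equation}
I_q\psi=\frac{\chi}{h\sqrt{1-\kappa d}}\;\psi\Big(\frac{r-r_q}h,\frac dh\Big).
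\end{equation}
The area element is $(1-\kappa d)\,dr\,dd$. So $I_q$ is a contraction into $L^2(\Omega)$, and it preserves inner products in the limit. For $\psi\in\mathcal T$, differentiation gives
\begin{equation}\label{local}
PI_q\psi-I_qP_+\psi\to0,\qquad hp\,I_q\psi-I_qV\psi\to0,\qquad V=-i(e_x\partial_1+\nu_x\partial_2).
\end{equation}
The convergence is uniform when the Schwartz norms of $\psi$ are bounded. By Duhamel's formula, for each fixed $\tau$,
\begin{equation}\label{localflow}
e^{-i\tau P}I_q\psi-I_qe^{-i\tau P_+}\psi\to0 .
\end{equation}
The function $e^{-|E|/2}$ has an integrable Fourier transform, so also $e^{-P/2}I_q\psi-I_qe^{-P_+/2}\psi\to0$.

\subsection{Position at a later time}
For almost every $q$, the velocities whose trajectories are regular up to time $\ell$ after leaving $q$ form an open set of full measure, and $F$ is continuous on it. Fix such a $q$, and let $F$ act on $\hat\psi$ by multiplication.

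\begin{lemma}\label{lem:F}
For every $\psi\in L^2$ we have $x(t)I_q\psi-I_qF\psi\to0$.
\end{lemma}

\begin{proof}
Let $O$ be an open interval. We first show that
\begin{equation}\label{band}
\mathbf 1_{O^c}(x(t))\,I_q\psi\to0\qquad\text{if $\hat\psi$ vanishes outside }F^{-1}(O).
\end{equation}
By density and a partition of unity, we may assume that $\hat\psi$ is smooth and supported very near one regular velocity in $F^{-1}(O)$.

The free evolution has the asymptotic form \cite[Theorem IX.31]{RS}
\[
\big\|e^{-i\tau P_+}\psi-\omega\,\tau^{-1}e^{i|y|^2/2\tau}\hat\psi(y/\tau)\big\|\to0\qquad(\tau\to\infty),
\]
with a constant phase $\omega$. Accordingly we define, in the frame $(e,\nu)$,
\[
w(s)=\omega\,s^{-1}e^{i|\mathbf r-q|^2/2sh}\,\hat\psi\big((\mathbf r-q)/s\big).
\]
There is an $s_0\in(0,\ell)$, independent of $h$, such that $w(s)$ is supported inside $\Omega$ for $0<s\le s_0$. One computes $\|(ih\partial_s-P)w\|=h^2\|\Delta\hat\psi\|/2s^2$. Duhamel's formula then gives
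\[
\|U(s_0-h\tau)\,w(h\tau)-w(s_0)\|\le\|\Delta\hat\psi\|/2\tau .
\]
By Eq.\,(\ref{localflow}), $U(h\tau)I_q\psi-w(h\tau)$ tends to zero if we let $h\to0$ first and then $\tau\to\infty$. Hence $U(s_0)I_q\psi-w(s_0)\to0$.

Now expand $w(s_0)$ using Eq.\,(\ref{resolution}). Let $\mathcal N$ be a small compact neighbourhood of the set $\{(q+s_0\xi,\xi):\xi\in\mathrm{supp}\,\hat\psi\}$. Integration by parts in $\langle\varphi_z,w(s_0)\rangle$ shows that the packets outside $\mathcal N$ contribute less than any power of $h$. On $\mathcal N$, the quantity $S_{\ell-s_0}$ is bounded and $x_{\ell-s_0}$ stays in a compact subset of $O$. So Proposition \ref{prop:packets} gives $\|\mathbf 1_{O^c}(x)U(\ell-s_0)\varphi_z\|\le Ch^3$ there. The integral over $\mathcal N$ with weight $(2\pi h)^{-2}$ is $O(h)$. This proves Eq.\,(\ref{band}).

Finally, cut the range of $F$ into finitely many intervals $O_j$ of length at most $\beta$, whose endpoints are taken by $F$ only on null sets. Split $\psi=\sum_j\psi_j$ accordingly. By Eq.\,(\ref{band}), the vectors $I_q\psi_j$ lie asymptotically in the mutually orthogonal spectral subspaces of $x(t)$ for the intervals $O_j$. Hence $\limsup\|x(t)I_q\psi-I_qF\psi\|\le2\beta\|\psi\|$, and $\beta$ is arbitrary.
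\end{proof}

\subsection{Summation along the wall}
Put $M=hKe^{-P/2}$, which is uniformly bounded by Eq.\,(\ref{apriori}). For $\psi,\psi'\in\mathcal T$, Lemma \ref{lem:F} and Eq.\,(\ref{local}) give
\begin{align}
\langle I_q\psi',hKI_q\psi\rangle&=-i\langle x(t)I_q\psi',hpI_q\psi\rangle+i\langle hpI_q\psi',x(t)I_q\psi\rangle\nonumber\\
&\to-i\langle F\psi',V\psi\rangle+i\langle V\psi',F\psi\rangle .
\end{align}
Since $\|hKI_q\psi'\|$ is bounded, we may insert the factor $e^{-P/2}$ using the remark after Eq.\,(\ref{localflow}). Thus $I_q^\dagger MI_q$ converges weakly to a bounded operator $M_q$, equal as a form to $-i[F,V]e^{-P_+/2}$.

The operator $M_q$ commutes with translations in $y_1$, so it acts by an operator $M_q(\zeta)$ at each $\zeta$. In the sine basis, $\partial_2$ has the kernel $\frac2\pi\eta\eta'/(\eta'^2-\eta^2)$ off the diagonal. For $\eta\ne\eta'$ the kernel of $M_q(\zeta)$ therefore has modulus
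\begin{equation}\label{kernel}
\frac2\pi\,|\nu_x|\,\frac{\eta\eta'\,|F(\eta)-F(\eta')|}{|\eta^2-\eta'^2|}\;e^{-(\zeta^2+\eta^2)/4}.
\end{equation}

Let $u_n$ be an orthonormal basis of $L^2(0,\infty)$, and define $f_n$ by $\hat f_n=\mathbf 1_{[-R,R]}(\zeta)\,u_n(\eta)$. Moving $q$ by $dq$ translates $f_n$ by $dq/h$. Plancherel's theorem then gives
\[
\sum_n\int_\Gamma|I_qf_n\rangle\langle I_qf_n|\,dq\le2\pi h .
\]
By Eq.\,(\ref{kac}), $C_T=\|M\|_{\mathrm{HS}}^2/(h^2Z)\ge(2\pi/A)\|M\|^2_{\mathrm{HS}}$, where HS denotes the Hilbert--Schmidt norm. Therefore
\[
hC_T\ge\frac1A\sum_n\int_\Gamma\|I_q^\dagger MI_qf_n\|^2\,dq .
\]
Fatou's lemma and weak lower semicontinuity of the norm imply
\begin{equation}
\liminf\,hC_T\ge\frac1A\int_\Gamma dq\int_{-R}^Rd\zeta\;\|M_q(\zeta)\|_{\mathrm{HS}}^2 .
\end{equation}
The squared norm on the right is at least the integral of the square of (\ref{kernel}). We let $R\to\infty$, let $\Gamma$ exhaust the smooth part of the wall, and use $h=\sqrt{2/T}$. This gives the inequality of Theorem \ref{thm:wall}. \qed

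\section{Temperature Dependence of Ehrenfest Times}\label{sec:ehrenfest}

A logarithmic dependence of the Ehrenfest time on $\hbar$ has long been expected in chaotic systems \cite{BZ}. The estimate $\te\sim1/\sqrt T$ of \cite{AFA} does not contain such a factor. We can decide between the two using the results above.

Suppose that (F) holds and $\lamg>0$, as in our three billiards. Fix a tolerance $0<\theta<\sqrt{2\pi}\lamg$, and define $\te$ as the time at which the quantum and classical curves separate,
\begin{equation}
\te=\inf\big\{t\ge0:\ |L_T(t)-\Lc(\ell)|>\theta(1+\ell)\big\}.
\end{equation}

\begin{theorem}\label{thm:ehrenfest}
\textup{(a)} Under these assumptions there are constants $c,C>0$, depending on $\theta$, such that for large $T$
\begin{equation}
c\,\frac{\ln T}{\sqrt T}\le\te\le C\,\frac{\ln T}{\sqrt T}.
\end{equation}
\textup{(b)} In every billiard, for large $T$ and all $t\ge0$,
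\begin{equation}\label{nosat}
C_T(t)\le CT\sqrt{\frac{1+\tilde vt}{\ln T}}\,.
\end{equation}
\end{theorem}

\begin{proof}
The lower bound in (a) is Eq.\,(\ref{correspondence}). For the upper bound, $\Lc(\ell)=(\sqrt{2\pi}\lamg+o(1))\ell$ by Proposition \ref{prop:classical}, while $L_T\le\ln T+C$. So the tolerance is exceeded at $\ell=2\ln T/(\sqrt{2\pi}\lamg-\theta)$.

For (b), let $\mathcal B=hK(1+P)^{-1}$, which is uniformly bounded. For $z\in\G$,
\[
(1+\tfrac12v^2)\,\mathcal B\varphi_z=hK\varphi_z-\mathcal B(P-\tfrac12v^2)\varphi_z .
\]
By Lemma \ref{lem:eigen} and Eq.\,(\ref{energy}), we may bound the right-hand side by $h|k_\ell|+Ch^{1/4}$. Since $h|k_\ell|\le he^{CS}$, this is at most $Ch^{1/4}$ after decreasing $\gamma$ once if necessary, which affects none of the earlier statements. Eqs.\,(\ref{trace}) and (\ref{markov}) then give $\langle\mathcal B^\dagger\mathcal B\rangle\le C(1+\ell)/\ln T$.

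Let $P_n$ and $\rho_n$ be the eigenvalues of $P$ and $\rho$. Eq.\,(\ref{apriori}) says that $h^2c_n\le C(1+P_n)$. By the Cauchy--Schwarz inequality,
\[
h^2C_T\le\Big(\sum_n\frac{\rho_nh^2c_n}{(1+P_n)^2}\Big)^{1/2}\Big(\sum_n\rho_nh^2c_n(1+P_n)^2\Big)^{1/2}\le C\,\langle\mathcal B^\dagger\mathcal B\rangle^{1/2}\,\langle(1+P)^3\rangle^{1/2}.
\]
The last factor is bounded, and Eq.\,(\ref{nosat}) follows.
\end{proof}

The late-time plateau of the ordinary OTOC is found to be proportional to $T$ \cite{HMY,JGW,AFA}. Eq.\,(\ref{nosat}) shows that no fixed fraction of such a plateau is reached before a time of order $\ln T/\sqrt T$. So the logarithm is also present if the scrambling time is defined by saturation.

\section{Discussion}\label{sec:discussion}

We have shown that the commutator $[x(t),p]$ in a chaotic billiard determines the classical Lyapunov exponent exactly, provided the logarithm is taken before the thermal average. This holds for the diamond just as for the Sinai and cardioid billiards. The mismatch reported for the diamond in \cite{AFA} is therefore not a failure of quantum--classical correspondence. We have not computed the exponents numerically, so we do not settle the disagreement between published classical values that is noted there.

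The ordinary OTOC is a different matter. The semiclassical formula of \cite{JGW} depends on $T$ and $t$ only through $\ell$. By Theorem \ref{thm:wall}, no finite function of $\ell$ can be the high-temperature limit of $C_T$. This is consistent with the need for a temperature-dependent prefactor in the fits of \cite{AFA}. Our statements are asymptotic. They do not contradict those fits, which were made at $T\le2^{9.5}$ and over one or two collisions, but they show that neither a Poisson-bracket description of $C_T$ nor the law $\te\sim1/\sqrt T$ extends to high temperature.

Several questions remain. We proved that $D(\ell)$ is the exact coefficient only for the rectangle. It is infinite if $F$ has a jump in $\eta$ for a set of $(q,\zeta)$ of positive measure, which one expects when a corner splits a beam of trajectories. In that case $C_T$ grows faster than $\sqrt T$, and we do not know the rate. It would also be interesting to find how $D(\ell)$ grows with $\ell$ when it is finite, and to determine the constant in the Ehrenfest time.

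\appendix

\section{Error estimate for reflected wave packets}\label{app:packets}

Here we prove Proposition \ref{prop:packets}. In this appendix $O(\eps^n)$ means a quantity bounded by $\eps^ne^{CS}\|\psi\|_m$, with $C$ and $m$ independent of $z$, $\ell$ and $h$. A quantity is \emph{negligible} if it is $O(\eps^n)$ for every $n$.

Let $s_1<\dots<s_N$ be the collision times, and put $s_0=0$. Let $q^j(s)$ be the uniform motion along the line of the $j$th chord, with velocity $\xi^j$. For any profile $\psi^j$,
\begin{equation}
u_j(s)=e^{isv^2/2h}\,W_{(q^j(s),\xi^j)}\,e^{i(s-s_j)\Delta/2}\psi^j
\end{equation}
solves the free equation $ih\partial_su=-\frac12h^2\Delta u$ exactly on $\R^2$. We take $\psi^0=\psi$, and choose each later profile so that $u_{j-1}+u_j$ nearly vanishes on the wall.

\subsection*{Matching at one collision}
At the $j$th collision put $\delta=\min\{\delta_{j-1},\delta_j\}$, and use the coordinates of (iii). The incoming and outgoing velocities are $(\zeta,-\eta)$ and $(\zeta,\eta)$, with $\eta=v\cos\phi\ge\delta^2$. The profiles at time $s_j$ are $\psi^-=e^{i(s_j-s_{j-1})\Delta/2}\psi^{j-1}$ and $\psi^+=\psi^j$. Write $f(r_1)=r_1^2f_*(r_1)$, so that $f_*(0)=\kappa/2$.

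On the wall set $s=s_j+\eps\tau$ and $r_1=\eps\sigma$. The boundary value of $u_{j-1}+u_j$ is
\begin{equation}\label{bv}
\beta(s,r_1)=\eps^{-1}e^{i[\zeta r_1+v^2(s_j-s/2)]/h}\,\big(G_\eps^-\psi^-+G_\eps^+\psi^+\big)(\tau,\sigma),
\end{equation}
where
\begin{equation}\label{Geps}
G_\eps^\pm\psi=e^{\pm i\eta\sigma^2f_*(\eps\sigma)}\,\big(e^{i\eps\tau\Delta/2}\psi\big)\big(\sigma-\zeta\tau,\ \eps\sigma^2f_*(\eps\sigma)\mp\eta\tau\big).
\end{equation}
The map $G_0^\pm$ is an invertible linear change of variables followed by a quadratic phase. So the Taylor series in $\eps$ has the form $G_0^\pm\sum_i\eps^iQ_i^\pm$, with $Q_0^\pm=1$. For $i\le8$, the $Q_i^\pm$ are differential operators whose coefficients are polynomials in $y$, with numerical coefficients bounded by $\delta^{-C}$.

We look for profiles of the form $\psi^\pm=\sum_{n=0}^8\eps^n\psi^\pm_n$. The terms of order $\eps^0,\dots,\eps^8$ in the last bracket of Eq.\,(\ref{bv}) cancel if
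\begin{equation}\label{recursion}
\psi_n^+=B\sum_{i=0}^nQ_i^-\psi_{n-i}^--\sum_{i=1}^nQ_i^+\psi_{n-i}^+,\qquad B=-(G_0^+)^{-1}G_0^- .
\end{equation}
Explicitly,
\begin{equation}
B\psi(y)=-e^{-iv\kappa y_\perp^2/\cos\phi}\,\psi(y_1,-y_2),\qquad y_\perp=(\eta y_1-\zeta y_2)/v .
\end{equation}
This operator is unitary. It reflects positions and velocities in the tangent line, and adds the transverse velocity $-2v\kappa y_\perp/\cos\phi$. That is the linearized collision law (\ref{mirror}). Likewise $e^{is\Delta/2}$ implements linearized free flight.

We define $\U\psi=e^{i(\ell-s_N)\Delta/2}\psi^N$. Its leading term $\U_0$ is the product of these unitary operators, so $\U_0^{-1}Y\U_0=d\Phi_\ell(z)Y$.

\subsection*{Bounds on the profiles}
By Eq.\,(\ref{recursion}), $\psi_n^j$ equals $Be^{i(s_j-s_{j-1})\Delta/2}\psi_n^{j-1}$ plus terms that involve only orders below $n$. The leading operator is bounded in each norm $\|\cdot\|_m$ by $(\delta_{j-1}\delta_j)^{-C_m}$, with no loss in the index $m$. The product of these bounds over all collisions is at most $e^{2C_mS}$, and there are at most $S$ collisions. Induction on $n$ therefore gives
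\begin{equation}
\|\psi_n^j\|_m\le e^{C_mS}\|\psi\|_{m'}\qquad(n\le8,\ j\le N),
\end{equation}
with new constants $C_m$, and with $m'$ depending only on $m$. This proves the bounds on $\U_0$ and $\mathcal R$. It also shows that the part of $u_j$ at distance $e^{-CS}$ or more from its centre is negligible, together with its derivatives.

\subsection*{The boundary error}
Let $|r_1|\le\delta^3$ and $|s-s_j|\le1$. For $0\le\eps'\le\eps$, the profile in $G^\pm_{\eps'}$ is evaluated at $(\sigma-\zeta\tau,\,a\sigma\mp\eta\tau)$, where $a=\eps'\sigma f_*(\eps'\sigma)$ satisfies $|a|\le\delta^2/2\le\frac12\cos\phi$. For fixed $a$, this is a linear map of $(\tau,\sigma)$ with determinant at least $\eta/2$ in modulus. So the point has length at least $\delta^C(|\tau|+|\sigma|)$.

The decay of the profiles thus absorbs the powers of $\tau$ and $\sigma$ produced by differentiating Eq.\,(\ref{Geps}). By Taylor's theorem and (iii), the last bracket of Eq.\,(\ref{bv}) is uniformly $O(\eps^9)$, along with its first two derivatives in $(\tau,\sigma)$. Hence
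\begin{equation}\label{betabound}
\beta,\quad h\partial_s\beta,\quad h\partial_{r_1}\beta,\quad h^2\partial_{r_1}^2\beta\ =\ O(\eps^8).
\end{equation}

\subsection*{Joining the pieces}
Let $s_*=e^{-C_0S}$, with $C_0$ so large that $vs_*$ is smaller than $d_0/2$, $d_\ell/2$ and every $\delta_j^3/4$. The windows $|s-s_j|\le s_*$ are then disjoint and lie in $(0,\ell)$. We define an approximate solution $w$ in two ways.

Outside the windows, the centre of the current packet stays at distance at least $e^{-CS}$ from the wall, by (i). There we take $w=\chi u_j$, where $\chi$ is a cutoff of that radius moving with the centre.

Inside the $j$th window we take $w=\chi(u_{j-1}+u_j-\beta)$, with $\beta$ regarded as independent of $r_2$. Now $\chi$ is supported in $(-\delta^3,\delta^3)^2$ and equals one on the square of half that size.

In both cases $w$ vanishes on the wall and lies in the domain of $P$. Terms in which a derivative of $\chi$ multiplies a packet are negligible. With Eq.\,(\ref{betabound}), this gives $\|(ih\partial_s-P)w\|=O(\eps^8)$. At each end of a window, one of the two packets is centred at distance at least $\delta vs_*$ from $\Omega$, by (ii), and is negligible in $\Omega$. So the two definitions of $w$ agree there up to $O(\eps^8)$.

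We apply Duhamel's formula on each interval and add the errors. Since $N\le S$ and $\ell\le e^{CS}$, the total is $h^{-1}O(\eps^8)=O(\eps^6)$. This is Eq.\,(\ref{propagation}). For $U(-\ell)$ we solve the same matching conditions for $\psi^-$ in terms of $\psi^+$, which replaces each leading operator by its inverse. \qed

\section{The rectangular billiard}\label{app:rectangle}

Here we prove the last statement of Theorem \ref{thm:wall}. The motion along $y$ drops out of $C_T$, and by scaling we may take $0<x<\pi$. We extend wave functions to odd functions of an angle $\vartheta$ on the circle, with Fourier basis $|n\rangle$ and momentum $\mathsf p=-i\partial_\vartheta$. Then $H=\mathsf p^2$, and $x$ becomes the periodic triangle wave $\Lambda$ with $\Lambda(\vartheta)=|\vartheta|$ on $[-\pi,\pi]$. Also $p=\mathsf s\,\mathsf p$, where $\mathsf s=\Lambda'=\pm1$. Therefore
\begin{equation}\label{Kbox}
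K=\mathsf s\,\mathsf s(t)-i[\Lambda(t),\mathsf s]\,\mathsf p .
\end{equation}
The first term is unitary, and it corresponds to the classical value $k_\ell=\pm1$. The second is the wall term.

Apart from the mean of $\Lambda$, the nonzero Fourier coefficients are $\Lambda_j=-2/(\pi j^2)$ and $\mathsf s_j=2/(i\pi j)$, for odd $j$. With $m=n+r$, the matrix element $g_r=\langle m|[\Lambda(t),\mathsf s]|n\rangle$ vanishes for odd $r$. For even $r$,
\begin{equation}
g_r=\sum_{j\ \mathrm{odd}}\Lambda_j\,\mathsf s_{r-j}\big(e^{it(2mj-j^2)}-e^{it(2nj+j^2)}\big).
\end{equation}
We compare this with
\begin{equation}
\tilde g_r=\frac2{i\pi r}\big[\Lambda(2tm)-\Lambda(2tn)\big],\qquad\tilde g_0=0 .
\end{equation}
The two phases in $g_r$ differ by $2tj(r-j)$. So $|g_r|\le C\sum_jj^{-2}\min\{t|j|,1\}\le Ct\ln(1/t)$ for small $t$. Clearly $|\tilde g_r|\le Ct$. We use these bounds for $|r|\le t^{-1/2}$.

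For larger $|r|$, the terms with $|j|>|r|/2$ contribute $O(r^{-2}\ln|r|)$ to both Fourier sums. In the other terms, replacing $\mathsf s_{r-j}$ by $2/(i\pi r)$ costs $O(r^{-2}\ln|r|)$, and dropping the factors $e^{\pm itj^2}$ costs $O(t^{1/2}/|r|)$. Altogether, uniformly in $n$,
\begin{equation}
\sum_r|g_r-\tilde g_r|^2\le Ct^{3/2}\ln^2(1/t).
\end{equation}

The eigenstates are $\psi_n=(|n\rangle-|{-n}\rangle)/(i\sqrt2)$, so $\mathsf p\psi_n=n(|n\rangle+|{-n}\rangle)/(i\sqrt2)$. Using $2t=h\ell$ in Eq.\,(\ref{Kbox}), we find
\begin{equation}\label{cnbox}
\sqrt{c_n}=\Big(\frac{16}{\pi^2}\sum_mG(hn,hm)\Big)^{1/2}+O\big(1+nt^{3/4}\ln(1/t)\big).
\end{equation}
The sum is over $m>0$ with $m-n$ even and nonzero, and
\[
G(\eta,\eta')=\left(\frac{\eta\eta'\,[\Lambda(\ell\eta)-\Lambda(\ell\eta')]}{\eta^2-\eta'^2}\right)^2\le\eta^2\min\Big\{\ell^2,\frac{\pi^2}{(\eta-\eta')^2}\Big\}.
\]
At fixed $\ell$, the thermal mean square of the error in Eq.\,(\ref{cnbox}) is $O(h^{-1/2}\ln^2h)=o(1/h)$. The bound on $G$ allows us to replace the sums over $n$ and $m$ by integrals. The result is
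\begin{equation}
\lim_{h\to0}hC_T=\frac8{\pi^2}\sqrt{\frac2\pi}\int_0^\infty\!\!\int_0^\infty e^{-\eta^2/2}\,G(\eta,\eta')\,d\eta\,d\eta'<\infty .
\end{equation}
In Eq.\,(\ref{D}) only the two vertical walls contribute, with $F=\Lambda(\ell\eta)$ and $F=\pi-\Lambda(\ell\eta)$. Their total length is $2A/\pi$, and the integral over $\zeta$ gives $\sqrt{2\pi}$. So the limit above equals $\sqrt2\,D(\ell)$, as claimed. \qed

\end{document}
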